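\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The NS correspondence over Klein surfaces]{A short proof of the Narasimhan-Seshadri correspondence for Real and Quaternionic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Amin}{\mathcal{A}^{\tau}_{\min}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
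\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\vw}{\vec{w}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lmt}{\longmapsto}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(M,\si)$ be a compact Klein surface of genus $g\geq 2$. By a theorem of Schaffhauser, each moduli space of semi-stable Real or Quaternionic vector bundles on $(M,\si)$ is homeomorphic to a space of representations of the orbifold fundamental group of a Real Seifert manifold. We deduce this theorem from the existence statement of the classical Narasimhan-Seshadri theorem, by one elementary argument for all ranks, degrees and topological types. The maximum principle turns a Real or Quaternionic structure into a constant anti-linear map, a two-term average makes that map anti-unitary, and a partition of unity gives the continuity of the correspondence.
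\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Vector bundles on Klein surfaces}

Throughout, $M$ is a compact connected Riemann surface of genus $g\geq 2$, $\si$ is an anti-holomorphic involution of $M$, and $\Si=\{1,\si\}$. The fixed points of $\si$ form $n\geq 0$ circles $C_1,\ldots,C_n$.

Fix a sign $c=\pm1$. A \emph{$c$-bundle} is a holomorphic vector bundle $\cE$ on $M$ with an anti-holomorphic, fiberwise anti-linear map $\tau:\cE\lra\cE$ that covers $\si$ and satisfies $\tau^2=c\,\Id$. It is called Real if $c=1$ and Quaternionic if $c=-1$. Smooth Hermitian $c$-bundles are defined in the same way, with $\tau$ a smooth isometry. The \emph{type} of a $c$-bundle is the triple $(r,d,\vw)$ formed by its rank, its degree and, if $c=1$, the Stiefel-Whitney classes $w_k(\cE)\in\Z/2\Z$ of the real vector bundles $\cE^\tau|_{C_k}$. We put $\vw=0$ if $c=-1$ or $n=0$.

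\begin{theorem}[{\cite[\S4]{BHH}}]\label{classif}
Smooth Hermitian $c$-bundles of the same type are isomorphic.
\end{theorem}

\subsection{The moduli spaces}\label{moduli}

A $c$-bundle is stable, or semi-stable, if the usual slope inequality holds for its $\tau$-invariant sub-bundles. It is poly-stable if it is a direct sum of stable $c$-bundles of one slope. Two semi-stable $c$-bundles are $S$-equivalent if their Jordan-H\"older filtrations, taken among $c$-bundles, have isomorphic graded objects \cite{Sch12}. The graded object is poly-stable, and it has the type of the original bundle because the filtration splits smoothly. Hence the set $\cM_c(r,d,\vw)$ of $S$-equivalence classes of type $(r,d,\vw)$ is the set of isomorphism classes of poly-stable $c$-bundles of that type.

Choose a $\si$-invariant conformal metric on $M$ whose area form $\vol$ has integral $2\pi$. We call a unitary connection on a bundle of rank $r$ and degree $d$ \emph{minimal} if its curvature is $-i\frac{d}{r}\,\vol\cdot\Id$. Fix a smooth Hermitian $c$-bundle $(E,\tau)$ of type $(r,d,\vw)$, and let $\Amin$ be the space of minimal connections on $E$ preserved by $\tau$, with the Sobolev $L^2_1$ topology. We give $\cM_c(r,d,\vw)$ the quotient topology for the map
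$$q:\Amin\lra\cM_c(r,d,\vw),\qquad A\lmt[(E,\ov{\partial}_A,\tau)].$$
We will see that $q$ is onto and that its fibers are the orbits of the group of unitary gauge transformations commuting with $\tau$. So this is the topology of \cite[\S3.2]{Sch17}. Two other natural topologies agree with it (Corollary \ref{topologies}).

\subsection{The Narasimhan-Seshadri correspondence}

\subsubsection{Earlier work}

The starting point is the classical theorem, which involves no Real structure.

\begin{theorem}[\cite{NS65,Don}]\label{classical}
A holomorphic vector bundle on $M$ is poly-stable if and only if it has a Hermitian metric whose Chern connection is minimal.
\end{theorem}

Biswas, Huisman and Hurtubise gave a version for $c$-bundles in \cite[Theorem 6.1]{BHH}, and Schaffhauser described $\cM_c(r,d,\vw)$ by invariant minimal connections in \cite[Theorem 3.7]{Sch12}. The statement that concerns us, with true group homomorphisms in every degree and for both signs, is \cite[Theorem 1.3]{Sch17}. Its proof combines Theorem \ref{classical}, the structure theory of stable $c$-bundles from \cite{Sch12}, the convergence of the Yang-Mills flow \cite{Dask,Rade}, and an extension of holonomy to orbifold paths.

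The argument closest to ours is due to Biswas, Garc\'ia-Prada and Hurtubise \cite[Proposition 3.7]{BGH}, who work with principal bundles. They deduce from the uniqueness of the Einstein-Hermitian connection that it is invariant, and then find a fixed point in the space of metrics that induce it. This gives a bijection with twisted representations when the rational characteristic classes vanish. Biswas and Schaffhauser \cite{BS} obtain a bijection for parabolic bundles of degree zero, from an equivariant form of Simpson's existence theorem and the holonomy construction of \cite{Sch17}. For Higgs bundles, see \cite{BCG}.

\subsubsection{Statement of the theorem}

Let $(L,\tau_L)$ be a smooth Real line bundle of degree $d$ with an invariant metric, and let $S(L)$ be its unit circle bundle. Put
$$\Ga=\pi_1(S(L)),\qquad G=\pi_1\big(S(L)\times_\Si E\Si\big).$$
These are the groups $\Ga_d$ and $\Ga_d(\Si)$ of \cite{Sch17}. One has $G/\Ga=\Si$, and we write $z\in\Ga$ for the class of the fiber. Let $\U(r)\times_c\Si$ be the extension of $\Si$ by $\U(r)$ in which
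$$(u,1)(v,\epsilon)=(uv,\epsilon),\qquad (u,\si)(v,1)=(u\ov{v},\si),\qquad (u,\si)(v,\si)=(c\,u\ov{v},1).$$
Let $\cH$ be the set of homomorphisms $\chi:G\lra\U(r)\times_c\Si$ that induce the identity of $\Si$ and satisfy $\chi(z)=e^{2\pi i/r}I_r$. It is compact for the topology of pointwise convergence. Set $\cR_c(r,d)=\cH/\U(r)$, where $\U(r)$ acts by conjugation.

In Section \ref{reps} we attach to each $\chi\in\cH$ a $c$-bundle $\NS(\chi)$ of rank $r$ and degree $d$. Let $\cR_c(r,d,\vw)\subset\cR_c(r,d)$ consist of the classes for which $\NS(\chi)$ has type $(r,d,\vw)$. Proposition \ref{type} expresses this condition in terms of $\chi$.

\begin{theorem}[{\cite[Theorem 1.3]{Sch17}}]\label{main}
For each sign $c$, each type $(r,d,\vw)$ and each Real line bundle $(L,\tau_L)$ of degree $d$, the map $\NS$ induces a homeomorphism
$$\cR_c(r,d,\vw)\overset{\simeq}{\lra}\cM_c(r,d,\vw).$$
\end{theorem}

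Our proof takes from the literature Theorems \ref{classif} and \ref{classical}, which \cite{Sch17} also takes as known, and textbook facts on slope stability and Sobolev connections. It needs no flow, no uniqueness theorem for minimal connections and no classification of stable $c$-bundles, and it never distinguishes cases according to $c$, $d$ or $n$.

In Section \ref{reps}, an $r$-th root of $L$ on the universal cover and the maximum principle convert bundle maps, linear or anti-linear, into constant matrices. In Section \ref{bij}, bijectivity of $\NS$ becomes a few lines of linear algebra. In Section \ref{top}, explicit formulas give continuity in both directions.

The individual tools are classical. The root of $L$ is a form of the constructions in \cite[\S6]{AB} and \cite{FS}. The use of the maximum principle for linear maps goes back to \cite{NS64}. The pairs $(\rho,T)$ below are Wigner's corepresentations \cite{Wig}, and our average is Weyl's unitary trick, which here replaces the fixed-point argument of \cite{BGH}. Trivializing a family of flat bundles by a partition of unity is also a standard device. What we contribute is the shorter route that they give to the whole of Theorem \ref{main}.

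\section{Representations and their vector bundles}\label{reps}

\subsection{The orbifold fundamental group}

Let $\pi:P\lra S(L)$ and $\Mt\lra M$ be the universal covers. Since $P\times E\Si$ is the universal cover of $S(L)\times_\Si E\Si$, the group $G$ consists of the lifts to $P$ of $\Id$ and of $\tau_L$, and $\Ga$ consists of the lifts of $\Id$.

Multiplication by $e^{2\pi it}$ on $S(L)$ lifts to an action $p\lmt p+t$ of $\R$ on $P$. As $\Mt$ is contractible, $P\simeq\Mt\times\R$ is a principal $\R$-bundle over $\Mt$. The elements of $\Ga$ commute with the action of $\R$, and the other elements of $G$ reverse it. Our convention is that a loop acts by taking the end point of its lift to the starting point, so $z$ is the map $p\lmt p-1$. The group $G/\langle z\rangle$ acts properly on $\Mt$ with compact quotient.

We view $(u,1)$ as the operator $v\lmt uv$ on $\C^r$, and $(u,\si)$ as the operator $v\lmt u\ov{v}$. From now on, products are compositions of operators. Thus $\chi\in\cH$ takes unitary values on $\Ga$ and anti-unitary values on $G\setminus\Ga$, and
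\begin{equation}\label{sign}
\chi(ab)=\pm\chi(a)\chi(b),
\end{equation}
where the sign is $c$ if $a,b\notin\Ga$ and $+1$ otherwise.

Call a homomorphism $\rho:\Ga\lra\U(r)$ \emph{admissible} if $\rho(z)=e^{2\pi i/r}I_r$, and fix $s\in G\setminus\Ga$. The group $G$ is obtained from $\Ga$ by adjoining $s$, with its square and its conjugation action prescribed. So $\chi\lmt(\chi|_\Ga,\chi(s))$ identifies $\cH$ with the set of pairs $(\rho,T)$, where $\rho$ is admissible, $T$ is anti-unitary, and
\begin{equation}\label{pair}
T\rho(\ga)=\rho(s\ga s^{-1})\,T\quad(\ga\in\Ga),\qquad T^2=c\,\rho(s^2).
\end{equation}

\subsection{Construction of holomorphic vector bundles}

Let $\La$ be the Hermitian line bundle on $\Mt$ obtained from $P\times\C$ by the identifications
$$(p+t,\la)\sim(p,e^{2\pi it/r}\la)\qquad(t\in\R).$$
The map $[p,\la]^{\otimes r}\lmt\la^r\pi(p)$ identifies $\La^{\otimes r}$ with the pull-back of $L$. An element $a\in G$ acts on $\La$ by sending $[p,\la]$ to $[ap,\la]$ if $a\in\Ga$, and to $[ap,\ov{\la}]$ otherwise. In particular, $z$ acts as the scalar $e^{-2\pi i/r}$.

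Take a minimal connection on $L$. Its transform by $\tau_L$ is minimal too, because $\si^*\vol=-\vol$, so the mean of the two is minimal and $\tau_L$-invariant. It induces a $G$-invariant unitary connection on $\La$ with curvature $-i\frac{d}{r}\vol$. For the resulting holomorphic structure on $\La$, the elements of $\Ga$ act holomorphically and $s$ acts anti-holomorphically.

If $\rho$ is admissible, let $\ga\in\Ga$ act on $\La\otimes\C^r$ by $\ga\otimes\rho(\ga)$. Then $z$ acts trivially, so this is an action of $\Ga/\langle z\rangle=\pi_1(M)$. The quotient
$$\cE_\rho=(\La\otimes\C^r)/\pi_1(M)$$
is a Hermitian holomorphic bundle on $M$. Its Chern connection $A_\rho$ has curvature $-i\frac{d}{r}\vol\cdot\Id$, so $\cE_\rho$ has degree $d$ and $A_\rho$ is minimal.

\begin{proposition}\label{model}
A Hermitian bundle $E$ of rank $r$ and degree $d$ with a minimal connection $A$ is isomorphic to $(\cE_\rho,A_\rho)$ for some admissible $\rho$. Hence the $\cE_\rho$ are, up to isomorphism, exactly the poly-stable holomorphic bundles of rank $r$ and degree $d$.
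\end{proposition}

\begin{proof}
Let $\Et$ be the pull-back of $E$ to $\Mt$, on which $\Ga$ acts through $\pi_1(M)$. The bundle $\Hom(\La,\Et)$ is flat and $\Mt$ is simply connected. So its parallel sections form a Hermitian space $V_A$ of dimension $r$, and evaluation
\begin{equation}\label{eval}
\La\otimes V_A\lra\Et
\end{equation}
is an isomorphism preserving metrics and connections. It is equivariant for the representation $\rho_A(\ga)\phi=\ga\circ\phi\circ\ga^{-1}$ of $\Ga$ on $V_A$, in which $z$ acts by $e^{2\pi i/r}$. This proves the first assertion, and the second follows from Theorem \ref{classical}.
\end{proof}

\subsection{Construction of Real and Quaternionic structures}

\begin{lemma}\label{rigid}
Let $\rho$ and $\rho'$ be admissible, and let $a\in\{1,s\}$. Consider the maps $f:\cE_\rho\lra\cE_{\rho'}$ that are holomorphic, fiberwise linear and cover $\Id$ if $a=1$, or that are anti-holomorphic, fiberwise anti-linear and cover $\si$ if $a=s$. They are exactly the maps induced by $a\otimes B$, where $B:\C^r\lra\C^r$ is linear, respectively anti-linear, and
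\begin{equation}\label{inter}
B\rho(\ga)=\rho'(a\ga a^{-1})B\qquad(\ga\in\Ga).
\end{equation}
\end{lemma}

\begin{proof}
Such an $f$ has a unique lift to $\La\otimes\C^r$ covering the action of $a$ on $\Mt$. The lift has the form
$$\ell\otimes v\lmt a\ell\otimes B(y)v\qquad(\ell\in\La_y).$$
The matrix-valued function $y\lmt B(y)$ is holomorphic if $a=1$, and becomes so after composition with the complex conjugation of $\C^r$ if $a=s$. Its Hilbert-Schmidt norm is the pointwise norm of $f$, which attains a maximum because $M$ is compact. By the maximum principle, $B$ is constant. Finally, \eqref{inter} is the condition for $a\otimes B$ to descend to the quotients.
\end{proof}

Write $\tau_T$ for the self-map of $\cE_\rho$ induced by $s\otimes T$. Since $s^2\otimes\rho(s^2)$ induces the identity, $\tau_T^2$ is induced by $1\otimes\rho(s^2)^{-1}T^2$. Lemma \ref{rigid} therefore gives the following.

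\begin{corollary}\label{dict}
The $c$-bundle structures on $\cE_\rho$ are the maps $\tau_T$, where $T$ is any anti-linear solution of \eqref{pair}. The isomorphisms $(\cE_\rho,\tau_T)\lra(\cE_{\rho'},\tau_{T'})$ are the maps induced by $1\otimes B$, where $B\in\GL(r;\C)$ satisfies $\rho'=B\rho B^{-1}$ and $T'=BTB^{-1}$.
\end{corollary}

For $\chi=(\rho,T)\in\cH$, we define
$$\NS(\chi)=(\cE_\rho,\tau_T).$$
Here $\tau_T$ is an isometry preserving $A_\rho$. It does not depend on $s$, since $a\otimes\chi(a)$ induces the same map for every $a\notin\Ga$.

\section{Moduli of poly-stable Real and Quaternionic bundles}\label{bij}

\subsection{Stability}

The next lemma is known \cite{Sch12}. We include a proof, whose first half is the socle argument of \cite[\S2]{BGH} and \cite[\S2.2]{BS}.

\begin{lemma}\label{poly}
A $c$-bundle $(\cE,\tau)$ is semi-stable, or poly-stable, if and only if the holomorphic bundle $\cE$ is.
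\end{lemma}

\begin{proof}
Let $\mu_{\max}\geq\mu(\cE)$ be the largest slope of a sub-bundle of $\cE$, and let $\cS$ be the sum of all stable sub-bundles of that slope. This is the socle of the first Harder-Narasimhan term, so it is a non-zero poly-stable sub-bundle of slope $\mu_{\max}$ \cite[Lemma 1.5.5]{HL}. It is visibly $\tau$-invariant. If $(\cE,\tau)$ is semi-stable, it follows that $\mu_{\max}=\mu(\cE)$. If $(\cE,\tau)$ is stable, it follows that $\cS=\cE$. This proves both direct implications.

The converse is clear for semi-stability. Suppose that $\cE$ is poly-stable and $(\cE,\tau)$ is not stable. Then there is a non-zero proper invariant sub-bundle $\cF$ of slope $\mu(\cE)$, and it is the image of a holomorphic projection $e$. The map $\frac12(e+\tau e\tau^{-1})$ is a projection onto $\cF$ that commutes with $\tau$. Its image and kernel are invariant poly-stable bundles of slope $\mu(\cE)$, and we conclude by induction on the rank.
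\end{proof}

\subsection{Bijectivity of the Narasimhan-Seshadri map}

For $B\in\GL(r;\C)$, let $\un(B)=B(B^*B)^{-1/2}$ be the unitary factor in its polar decomposition. If $U$ and $U'$ are both unitary or both anti-unitary, uniqueness of that decomposition gives
\begin{equation}\label{polar}
\un(U'BU^{-1})=U'\,\un(B)\,U^{-1}.
\end{equation}

\begin{theorem}\label{bijection}
The map $\NS$ induces a bijection $\cR_c(r,d,\vw)\lra\cM_c(r,d,\vw)$.
\end{theorem}

\begin{proof}
By Proposition \ref{model} and Lemma \ref{poly}, $\NS(\chi)$ is poly-stable. By Corollary \ref{dict}, its isomorphism class depends only on the conjugacy class of $\chi$.

\emph{Injectivity.} If $\NS(\chi)\simeq\NS(\chi')$, Corollary \ref{dict} gives an invertible $B$ with $B=\chi'(a)B\chi(a)^{-1}$ for all $a\in G$. By \eqref{polar}, the unitary matrix $\un(B)$ satisfies the same equations.

\emph{Surjectivity.} By Lemma \ref{poly}, Proposition \ref{model} and Corollary \ref{dict}, a poly-stable $c$-bundle is isomorphic to some $(\cE_\rho,\tau_T)$, with $T$ an anti-linear solution of \eqref{pair}. Consider the positive definite Hermitian form
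$$h(v)=|v|^2+|Tv|^2.$$
It is preserved by $\rho(\Ga)$, by the first equation in \eqref{pair}. It is preserved by $T$, because $T^2=c\rho(s^2)$ is unitary. Choose $B\in\GL(r;\C)$ with $h(v)=|Bv|^2$. Then $B\rho B^{-1}$ is unitary and $BTB^{-1}$ is anti-unitary, so this pair is an element $\chi$ of $\cH$. By Corollary \ref{dict}, $\NS(\chi)\simeq(\cE_\rho,\tau_T)$.
\end{proof}

\section{Invariant connections and the topology of the moduli space}\label{top}

Let $(E,\tau)$, $\Amin$ and $q$ be as in Section \ref{moduli}. If no bundle of type $(r,d,\vw)$ exists, both sides of Theorem \ref{main} are empty.

We recall why Sobolev connections cause no difficulty. A minimal connection $A$ of class $L^2_1$ is carried to a smooth one by a unitary gauge transformation $u$ of class $L^2_2$ (\cite[\S14]{AB}, \cite[Chapter 9]{Weh}). If $\tau$ preserves $A$, then $u\tau u^{-1}$ preserves a smooth connection and is therefore smooth. So $(E,A,\tau)$ is isomorphic to a smooth triple of the same type. This gives $q(A)$ its meaning, and Proposition \ref{model} applies to $A$, with an isomorphism of class $L^2_2$.

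\subsection{From connections to representations}

\begin{proposition}\label{hol}
There is a continuous map $\Amin\lra\cH$, $A\lmt\chi_A$, such that $(E,\tau,A)$ is isometrically isomorphic to $\NS(\chi_A)$ with its Chern connection.
\end{proposition}

\begin{proof}
We continue the proof of Proposition \ref{model}. Let $\widetilde{\tau}$ be the lift of $\tau$ to $\Et$ that covers $s$. As $\tau$ preserves $A$, the formula $T_A\phi=\widetilde{\tau}\circ\phi\circ s^{-1}$ defines an anti-unitary operator on $V_A$. The isomorphism \eqref{eval} carries $s\otimes T_A$ to $\widetilde{\tau}$. Identify $V_A$ with $\C^r$ by evaluating sections in a fixed unitary frame at a fixed point $y_0\in\Mt$. By Corollary \ref{dict}, $\chi_A=(\rho_A,T_A)$ belongs to $\cH$, and \eqref{eval} gives the required isomorphism.

For $a\in G$, the operator $\chi_A(a)$ is parallel transport along a fixed path from $y_0$ to $a^{-1}y_0$, followed by a map between fibers that does not involve $A$. Restriction to a smooth path is continuous from $L^2_1$ to $L^2$, and the solution of a linear ordinary differential equation depends continuously on its coefficients in $L^1$. So $\chi_A(a)$ is continuous in $A$.
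\end{proof}

\subsection{From representations to connections}

\begin{proposition}\label{section}
Let $\chi_0\in\cH$ be such that $\NS(\chi_0)$ has type $(r,d,\vw)$. On some neighborhood of $\chi_0$ there is a continuous map $\chi\lmt A(\chi)\in\Amin$ with $q(A(\chi))=[\NS(\chi)]$. In particular, the type of $\NS(\chi)$ is locally constant.
\end{proposition}

\begin{proof}
By Theorem \ref{classif}, we may take $(E,\tau)$ to be the smooth Hermitian $c$-bundle underlying $\NS(\chi_0)$. Since $G/\langle z\rangle$ acts properly and cocompactly on $\Mt$, there is a smooth compactly supported function $\psi:\Mt\lra[0,1]$ whose translates add up to $1$. Put
$$\Phi_\chi(y)=\sum_{a\in G/\langle z\rangle}\psi(a^{-1}y)\,\chi(a)\chi_0(a)^{-1}\qquad(y\in\Mt).$$
Each $\chi(a)\chi_0(a)^{-1}$ is complex linear and depends only on the class of $a$ modulo $z$. The signs in \eqref{sign} are the same for $\chi$ and $\chi_0$, so replacing $a$ by $ba$ gives
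\begin{equation}\label{equiv}
\Phi_\chi(by)=\chi(b)\,\Phi_\chi(y)\,\chi_0(b)^{-1}\qquad(b\in G).
\end{equation}

Over a compact subset of $\Mt$ the sum is finite, so $\Phi_\chi$ and all its derivatives depend continuously on $\chi$ there. Moreover $\Phi_{\chi_0}=I_r$. Hence, for $\chi$ near $\chi_0$, the matrix $\Phi_\chi$ is invertible on a compact set whose translates cover $\Mt$, and so everywhere by \eqref{equiv}.

By \eqref{polar}, the function $u_\chi=\un(\Phi_\chi)$ also satisfies \eqref{equiv}. Thus $1\otimes u_\chi$ descends to an isomorphism of smooth Hermitian $c$-bundles from $(E,\tau)$ to $\NS(\chi)$. Let $A(\chi)\in\Amin$ be the pull-back of the Chern connection of $\NS(\chi)$. On $\Mt$ it is given by
$$A(\chi)=A(\chi_0)+u_\chi^{-1}du_\chi,$$
which is continuous in $\chi$, even for the $C^\infty$ topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\NS:\cR_c(r,d,\vw)\lra\cM_c(r,d,\vw)$ is bijective by Theorem \ref{bijection}. It is continuous because, on $\cH$, it is locally the composite $\chi\lmt q(A(\chi))$ of Proposition \ref{section}. Its inverse is continuous because $\NS^{-1}\circ q$ is the map $A\lmt[\chi_A]$ of Proposition \ref{hol}.

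It remains to justify the two claims about $q$ made in Section \ref{moduli}. The map $q$ is onto, by Theorem \ref{bijection} and Proposition \ref{section}. It is constant on gauge orbits. Conversely, if $q(A)=q(A')$, then $\chi_A$ and $\chi_{A'}$ are conjugate by some $u\in\U(r)$, by Theorem \ref{bijection}. Through \eqref{eval}, the map $1\otimes u$ is then a unitary gauge transformation that commutes with $\tau$ and takes $A$ to $A'$.
\end{proof}

A poly-stable bundle is stable exactly when its endomorphisms are scalar. So, by Lemma \ref{rigid}, the homeomorphism matches the $\chi$ that are irreducible on $\Ga$ with the $c$-bundles whose underlying holomorphic bundle is stable.

\subsection{Topological types and comparison of topologies}

We close with two complements, which the proof above does not use. The first computes $\vw$ from the representation. It is only needed when $c=1$ and $n>0$.

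\begin{proposition}\label{type}
Let $c=1$ and $\chi=(\rho,T)\in\cH$. If $\alpha_k\in\Ga$ projects to a loop freely homotopic to $C_k$, then
$$\det\rho(\alpha_k)=(-1)^{w_k(\NS(\chi))+w_k(L)}.$$
\end{proposition}

\begin{proof}
The determinant of $\La\otimes\C^r$ is the pull-back of $L$. So $\det\cE_\rho\otimes L^*$ is the flat unitary line bundle with holonomy $\det\rho$. Its connection preserves its Real structure. The holonomy along $C_k$ is therefore $+1$ or $-1$, according to whether the real line bundle $\det(\cE_\rho^{\tau_T})\otimes(L^{\tau_L})^*$ is orientable over $C_k$ or not.
\end{proof}

\begin{remark}
The arXiv version of \cite{Sch17} describes $\cR_c(r,d,\vw)$ in two ways: by the type of the associated bundle, as we do, and, in \S4.3, by the signs $\det\rho(\alpha_k)$. For the two descriptions to agree, the second must include the term $w_k(L)$. Indeed, when $r=1$ the trivial $\rho$ gives the bundle $L$ itself, and $\vw(L)\neq0$ whenever $d$ is odd.
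\end{remark}

For the second complement, let $\cM_\C(r,d)$ be the moduli variety of semi-stable holomorphic bundles \cite{Ses}, with its Hausdorff topology. We use the classical fact that the classifying map from the space of semi-stable holomorphic structures on $E$ to $\cM_\C(r,d)$ is continuous (see \cite{AB,Dask}).

\begin{corollary}\label{topologies}
Forgetting $\tau$ embeds $\cM_c(r,d,\vw)$ as a compact subspace of $\cM_\C(r,d)$. The topology of $\cM_c(r,d,\vw)$ is also the quotient topology from the space of all semi-stable holomorphic structures on $E$ compatible with $\tau$.
\end{corollary}

\begin{proof}
Injectivity is the Noether-Deuring argument, as in \cite[Proposition 3.2]{BHH}. Let $f:\cE\lra\cE'$ be a holomorphic isomorphism between two poly-stable $c$-bundles, and put $f'=\tau'f\tau^{-1}$. For $|\la|=1$, the map $\la f+\ov{\la}f'$ intertwines $\tau$ and $\tau'$. It is invertible unless $-\la^2$ is a root of the characteristic polynomial of $f^{-1}f'$, whose coefficients are holomorphic and hence constant. This excludes only finitely many $\la$.

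Now consider on $\cM_c(r,d,\vw)$ the topology of Section \ref{moduli}, the quotient topology of the statement, and the topology induced by $\cM_\C(r,d)$. Each is at least as fine as the next. The first is compact by Theorem \ref{main} and Proposition \ref{section}, and the last is Hausdorff. So the three coincide.
\end{proof}

\begin{thebibliography}{BHH}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BCG]{BCG} I.~Biswas, L.~A. Calvo and O.~Garc\'ia-Prada, \emph{Real Higgs pairs and non-abelian Hodge correspondence on a Klein surface}, arXiv:1904.10878.

\bibitem[BGH]{BGH} I.~Biswas, O.~Garc\'ia-Prada and J.~Hurtubise, \emph{Pseudo-real principal Higgs bundles on compact K\"ahler manifolds}, Ann. Inst. Fourier \textbf{64} (2014), 2527--2562.

\bibitem[BHH]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

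\bibitem[BS]{BS} I.~Biswas and F.~Schaffhauser, \emph{Parabolic vector bundles on Klein surfaces}, arXiv:1806.09782.

\bibitem[Da]{Dask} G.~Daskalopoulos, \emph{The topology of the space of stable bundles on a compact Riemann surface}, J. Differential Geom. \textbf{36} (1992), 699--746.

\bibitem[Do]{Don} S.~K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

\bibitem[FS]{FS} M.~Furuta and B.~Steer, \emph{Seifert fibred homology $3$-spheres and the Yang-Mills equations on Riemann surfaces with marked points}, Adv. Math. \textbf{96} (1992), 38--102.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, Vieweg, 1997.

\bibitem[NS1]{NS64} M.~S. Narasimhan and C.~S. Seshadri, \emph{Holomorphic vector bundles on a compact Riemann surface}, Math. Ann. \textbf{155} (1964), 69--80.

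\bibitem[NS2]{NS65} M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965), 540--567.

\bibitem[R]{Rade} J.~R{\aa}de, \emph{On the Yang-Mills heat equation in two and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem[Sc1]{Sch12} F.~Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. \textbf{10} (2012), 503--534.

\bibitem[Sc2]{Sch17} F.~Schaffhauser, \emph{On the Narasimhan-Seshadri correspondence for Real and Quaternionic vector bundles}, J. Differential Geom. \textbf{105} (2017), 119--162. Numbering follows arXiv:1509.02052.

\bibitem[Se]{Ses} C.~S. Seshadri, \emph{Space of unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{85} (1967), 303--336.

\bibitem[We]{Weh} K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, 2004.

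\bibitem[Wi]{Wig} E.~P. Wigner, \emph{Group theory and its application to the quantum mechanics of atomic spectra}, Academic Press, 1959.

\end{thebibliography}

\end{document}
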